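\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ent}{ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics for the number of symmetric chain decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We show that for every fixed $t$, the hypergrid $[t]^n$ has
$$(c_tn+o(n))^{t^n}$$
symmetric chain decompositions, where $c_t$ is given by a variational problem and equals $\frac{t-1}{et}$ if and only if $t\le 3$. For arbitrary $t=t(n)$, we determine the base of this power within a factor of $1.1$. For the Boolean lattice, we find the next two terms in the logarithm of the number of decompositions. These results strengthen two theorems of Tomon.
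\end{abstract}

\section{Introduction}

The \emph{Boolean lattice} $2^{[n]}$ consists of the subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. A chain in it is \emph{symmetric} if the sizes of its members are $k,k+1,\dots,n-k$ for some $k$, and a partition into such chains is a \emph{symmetric chain decomposition} (SCD). De Bruijn, Tengbergen and Kruyswijk \cite{BTK} proved that SCDs exist, and other proofs are due to Greene and Kleitman \cite{GK} and Griggs \cite{Griggs}. For their many uses in Sperner theory, see \cite{Anderson}.

The problem of counting SCDs is more recent. Tomon found $n^{\Omega(2^n/\sqrt n)}$ of them in \cite{T15}, and proved in \cite{T24} that their number is $(\frac{n}{2e}+o(n))^{2^n}$. Dorward \cite{Dorward} studies the same problem in other lattices. Our first theorem gives the next two terms of the logarithm, which have orders $2^n\log n/\sqrt n$ and $2^n/\sqrt n$. Here $\gamma$ is Euler's constant.

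\begin{theorem}\label{thm:Boolean}
The number of symmetric chain decompositions of $2^{[n]}$ is
$$\left(\frac{n}{2e}\right)^{2^n}\left(\frac{e^{2+\gamma}}{2n}\right)^{\frac12\binom{n}{\lfloor n/2\rfloor}}\exp\left(O\left(\frac{2^n\log n}{n}\right)\right).$$
\end{theorem}

The Boolean lattice is the case $t=2$ of the \emph{hypergrid} $[t]^n$, ordered coordinatewise. Let $N(t,n)$ be the number of SCDs of $[t]^n$. Tomon \cite{T24} proved that $N(t,n)=n^{(1-o(1))t^n}$ uniformly in $t$. For $t\ge3$, this leaves even the order of magnitude of $N(t,n)^{1/t^n}$ open. A typical element is covered by about $(1-1/t)n$ others, so the Boolean case suggests the answer $\frac{t-1}{et}n$. It turns out that this is correct for $t=3$, but too large for every $t\geq 4$. Let $H$ denote entropy, and put
$$p^*_j=\frac{6j(t-j)}{t^3-t}\quad(j\in[t-1]),\qquad a_t=\frac{e^{H(p^*)}}{et},\qquad b_t=\frac{t-1}{et},\qquad \alpha=\sqrt{\frac2{\pi e}}\approx0.484.$$

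\begin{theorem}\label{thm:uniform}
As $n\to\infty$, uniformly for all $t\ge2$,
$$\big(a_tn-o(n)\big)^{t^n}\le N(t,n)\le\big(a_t^{\alpha}b_t^{1-\alpha}n+o(n)\big)^{t^n}.$$
\end{theorem}

We have $a_t\le b_t$, with equality exactly for $t\le3$. Also, $e^{H(p^*)}\ge1/\sum_j(p^*_j)^2=\frac{5(t^3-t)}{6(t^2+1)}$, so $a_t\ge\frac56b_t$. Hence the two constants in Theorem \ref{thm:uniform} differ by a factor of less than $1.1$. Our main result closes this gap for every fixed $t$.

\begin{theorem}\label{thm:main}
For every fixed $t\ge2$,
$$N(t,n)=(c_tn+o(n))^{t^n},$$
where $c_t=e^{h_t}/(et)$ and $h_t$ is the value of the variational problem \eqref{eq:var}. We have $c_2=\frac1{2e}$, $c_3=\frac2{3e}$, and $a_t<c_t<b_t$ for every $t\ge4$.
\end{theorem}

For example, $0.2732<c_4<0.2747$, while $b_4=0.2759\ldots$. We do not have a closed formula for $c_t$ when $t\ge4$, and we do not prove that the error term in Theorem \ref{thm:main} is uniform in $t$. The variational problem describes the scaling limit of a random chain of the decomposition. It is a relative of Brenier's generalized incompressible flows \cite{Brenier}, which also govern large deviations of the interchange process \cite{KV}.

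After fixing notation, we prove the three theorems in Sections \ref{sec:Boolean}, \ref{sec:grid} and \ref{sec:fixed}, respectively.

\section{Preliminaries}

Logarithms are natural. Until Section \ref{sec:fixed}, all asymptotic notation is uniform in $t$. We centre the rank of $x\in[t]^n$ by setting $r(x)=\sum_i(x_i-\frac{t+1}2)$, and write $L_r$ for the level of rank $r$. The ranks are either all integers or all half-integers, and $r_0\in\{0,\frac12\}$ is the smallest non-negative one. A \emph{step} is an edge $(x,x+e_i)$ of the cover graph, and its \emph{kind} is $x_i$. A \emph{symmetric chain} is a path of upward steps from $L_{-r}$ to $L_r$ for some $r\ge0$. An SCD of a subset of $[t]^n$ is a partition of it into such chains. Let
$$\sigma^2=\frac{t^2-1}{12},\qquad \tau=\frac1{\sigma\sqrt n},\qquad W=|L_{r_0}|.$$
Every SCD of $[t]^n$ has $W$ chains and $t^n-W$ steps.

A \emph{coupling} of a distribution on $L_r$ and a distribution on $L_{r+1}$ always means a distribution $g$ on steps with these two marginals. We write $g(y\mid x)$ for the conditional probability of the upper end given the lower end, and $\ent(g)\le\log n$ for the corresponding conditional entropy. The function $\ent$ is concave.

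We use the following standard facts, see \cite{Anderson,FRT,Harper}. The sequence $|L_r|$ is symmetric and log-concave, and $W=(1+o(1))\tau t^n/\sqrt{2\pi}$. In particular, $W\log n=o(t^n)$. The uniform distributions on any two consecutive levels have a coupling, which is the \emph{normalized matching property}. We also use Hoeffding's inequality (with and without replacement) \cite{Hoeffding}, the bounded differences inequality \cite{McD}, and the local lemma \cite{AS}. By the first of these, at most $2e^{-s^2/6}t^n$ elements satisfy $|r(x)|>s/\tau$.

\section{Boolean lattice}\label{sec:Boolean}

We need two inequalities on perfect matchings. The first was derived by Gurvits from a theorem of Schrijver \cite{Schrijver}.

\begin{theorem}[\cite{Gurvits}]\label{thm:Gurvits}
Let the edges of a bipartite graph have weights $A_e\ge0$ that sum to $1$ at each vertex. Then the logarithm of the number of perfect matchings is at least
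$$\sum_e\big(A_e\log(1/A_e)+(1-A_e)\log(1-A_e)\big).$$
\end{theorem}

\begin{theorem}[\cite{Bregman}]\label{thm:Bregman}
A bipartite graph with degrees $d_1,\dots,d_m\geq 1$ in one vertex class has at most $\prod_i(d_i!)^{1/d_i}$ perfect matchings.
\end{theorem}

As in \cite{T24}, we build SCDs outwards from the middle, using an auxiliary graph of Griggs \cite{Griggs}. We state the lemma for general $t$. Let $Q\subset[t]^n$ and $Q_r=Q\cap L_r$, and suppose that $|Q_r|=|Q_{-r}|$ is non-increasing in $|r|$. Suppose also that the uniform distributions on $Q_r$ and $Q_{r+1}$ have a coupling $g_r$ whenever both sets are non-empty.

\begin{lemma}\label{lem:extend}
Let $r\ge0$, $b=|Q_r|$ and $a=|Q_{r+1}|>0$. Let $h^+$ and $h^-$ be the conditional entropies, under $g_r$ and $g_{-r-1}$, of the outer end of the step given its inner end. Then every SCD of $\bigcup_{|j|\le r}Q_j$ extends to at least $\binom ba e^{a(h^++h^--2)}$ SCDs of $\bigcup_{|j|\le r+1}Q_j$.
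\end{lemma}

\begin{proof}
For each of the $b$ chains $C$ that reach $Q_r$, take two adjacent vertices $C^+$ and $C^-$. Join $C^+$ to the elements of $Q_{r+1}$ covering the top of $C$, and $C^-$ to the elements of $Q_{-r-1}$ covered by the bottom of $C$. This graph is bipartite, and its perfect matchings correspond to the extensions. Give the edges $C^+C^-$ weight $1-a/b$, and weight the other edges by $ag_r$ and $ag_{-r-1}$. The weights sum to $1$ at each vertex.

Apply Theorem \ref{thm:Gurvits}. As $(1-A)\log(1-A)\ge-A$, the two families of steps contribute at least $a(h^\pm+\log\frac ba-1)$. The edges $C^+C^-$ contribute $(b-a)\log\frac b{b-a}-a\log\frac ba$. It remains to note that $a\log\frac ba+(b-a)\log\frac b{b-a}\ge\log\binom ba$.
\end{proof}

Here $h^+=\ent(g_r)$, $h^-=\ent(g_{-r-1})-\log\frac ba$, and $\binom ba\ge(b/a)^a$. If $r_0=\frac12$, then Theorem \ref{thm:Gurvits} also applies directly to the two middle levels. Therefore
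\begin{equation}\label{eq:count}
\log\#\{\text{SCDs of }Q\}\ge\sum_r\min(|Q_r|,|Q_{r+1}|)\,(\ent(g_r)-1).
\end{equation}
The same bound, summed over the remaining $r$, holds for the number of extensions of an SCD of any central band of levels. By unimodality, replacing the minimum by $|Q_r|$ or $|Q_{r+1}|$ changes the sum by $O(W\log n)=o(t^n)$.

\begin{proof}[Proof of Theorem \ref{thm:Boolean}]
Let $r\ge0$, $b=|L_r|$ and $a=|L_{r+1}|$. Each element of $L_r$ is covered by $q=n/2-r$ elements. Applying Lemma \ref{lem:extend} to the uniform distributions on steps gives at least $\binom ba(q/e)^{2a}$ extensions. On the other hand, we can first choose the $a$ chains that continue, and then apply Theorem \ref{thm:Bregman} on both sides. This gives at most $\binom ba(q!)^{2a/q}$ extensions. If $n$ is odd, the two middle levels have between $(q/e)^W$ and $(q!)^{W/q}$ perfect matchings, where $q=(n+1)/2$. As $(q!)^{1/q}=(q/e)e^{O(\log(2q)/q)}$, and the levels with $|r|>n/4$ hold an exponentially small proportion of the elements, we get
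$$\log N(2,n)=(2^n-W)\log\frac n{2e}+\sum_{r\ge0}2|L_{r+1}|\log\Big(1-\frac{2r}n\Big)+\sum_{r\ge0}\log\binom{|L_r|}{|L_{r+1}|}+O\Big(\frac{2^n\log n}n\Big),$$
where the sums are over $r<n/2$.

The identity $2r|L_r|=(\frac n2+r)|L_r|-(\frac n2+r+1)|L_{r+1}|$ gives $\sum_{r\geq0}r|L_r|=nW/4+O(W)$. Also $\sum_rr^2|L_r|=2^nn/4$. Hence the first sum is $-W+O(2^n/n)$.

The second sum is $\log(W!/\prod_r d_r!)=\sum_rd_r\log(W/d_r)+O(n^2)$, where
$$d_r=|L_r|-|L_{r+1}|=\frac{2r+1}{n/2+r+1}|L_r|,\qquad \sum_{r\geq 0} d_r=W.$$
Here $\tau=2/\sqrt n$. Put $u=\tau(r+\frac12)$ and $\rho(u)=ue^{-u^2/2}$. By Stirling's formula, $d_r/W=\tau\rho(u)(1+O((1+u)\tau))$ for $u\le\log n$, and larger $u$ contribute a negligible amount. As $\rho\log\rho$ has bounded variation, the second sum is
$$W\Big(\log\frac1\tau-\int_0^\infty\rho\log\rho+O(\tau)\Big)=W\Big(\frac12\log n-\frac32\log2+1+\frac\gamma2\Big)+O\Big(\frac{2^n}n\Big).$$
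Altogether, the coefficient of $W$ is $1+\frac\gamma2-\frac12\log(2n)$, as claimed.
\end{proof}

\section{The hypergrid}\label{sec:grid}

Falgas-Ravry, R\"aty and Tomon \cite{FRT} used a construction of Harper \cite{Harper} to obtain couplings with transition probabilities $O(\log n/n)$. We follow their approach, including the Fourier analysis of the level sizes, but determine these probabilities asymptotically. Let $\ell_k(r)$ be the size of the level of rank $r$ in $[t]^k$.

\begin{lemma}\label{lem:levels}
As $k\to\infty$, uniformly in $t$ and $|r|\le\sigma k^{2/3}$,
$$\log\frac{\ell_k(r)^2}{\ell_k(r-1)\ell_k(r+1)}=\frac{1+o(1)}{\sigma^2k},\qquad \log\frac{\ell_k(r)}{\ell_k(r+1)}=(1+o(1))\frac{r+1/2}{\sigma^2k}.$$
\end{lemma}

\begin{proof}
The second estimate follows from the first by symmetry and summation. For the first, let $X\in[t]$ satisfy $\PP(X=j)\propto e^{\theta j}$, with $\theta$ chosen so that $\E X=\frac{t+1}2+\frac rk$. Then $\theta t=o(1)$, so the point masses are $(1+o(1))/t$ and the variance is $(1+o(1))\sigma^2$. Let $q_j$ be the probability that $k$ independent copies of $X$ form a vector of rank $r+j$. The ratio in question equals $q_0^2/(q_{-1}q_1)$.

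Let $\chi$ be the characteristic function of $X-\E X$, and let $|u|\le\pi$. Comparison with the uniform distribution gives $1-|\chi(u)|^2=\Omega(\min(1,t^2u^2))$, and summation by parts gives $|\chi(u)|=O(1/(t|u|))$. So $|\chi(u)|^2\le(1+ct^2u^2)^{-1}$ for an absolute $c>0$. Put $\zeta=1/(\sigma\sqrt k)$. Then $\chi(\zeta v)^k\to e^{-v^2/2}$, and $|\chi(\zeta v)|^k=O((1+v^2)^{-3})$. Fourier inversion and dominated convergence give
$$q_0=(1+o(1))\zeta/\sqrt{2\pi},\qquad q_1+q_{-1}-2q_0=-(1+o(1))\zeta^2q_0,\qquad q_1-q_{-1}=o(\zeta q_0).$$
Hence $4q_1q_{-1}=(q_1+q_{-1})^2-(q_1-q_{-1})^2=4q_0^2(1-(1+o(1))\zeta^2)$.
\end{proof}

For $j\in[t]$, let $w_j=6j(t-j)/(t^2-1)$. These numbers lie in $[0,2]$ and have mean $1$, and $w_j=tp_j^*$ for $j<t$. Write $\lambda(x)=\frac1n\sum_iw_{x_i}$. A function on elements or steps is \emph{invariant} if it is unchanged by permuting the coordinates.

\begin{lemma}\label{lem:flow}
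The uniform distributions on $L_r$ and $L_{r+1}$ have invariant couplings $f_r$ with the following property. For every fixed $\lambda_0>0$, uniformly over $|r|\le\tau^{-1}\log n$ and $x\in L_r$ with $\lambda(x)\ge\lambda_0$,
$$f_r(x+e_i\mid x)=\frac{w_{x_i}}{\lambda(x)n}+o\Big(\frac1n\Big).$$
\end{lemma}

\begin{proof}
Let $\pi_\rho$ be the law of the last coordinate of a uniform element of rank $\rho$ in $[t]^k$, and let $F_\rho$ be its distribution function. Harper's coupling scans the coordinates $k=n,n-1,\dots,1$ of $x$. At position $k$, it raises $x_k$ and stops with probability
$$\xi_k=\frac{F_\rho(x_k)-F_{\rho+1}(x_k)}{\pi_\rho(x_k)},\qquad\text{where $\rho=\rho_k$ is the rank of }(x_1,\dots,x_k).$$
By log-concavity of $\ell_{k-1}$, we have $F_\rho(j-1)\le F_{\rho+1}(j)\le F_\rho(j)$, so $\xi_k\in[0,1]$. The rule turns $\pi_\rho$ into $\pi_{\rho+1}$. By induction on $n$, it therefore takes a uniform element of $L_r$ to a uniform element of $L_{r+1}$. We obtain $f_r$ by first permuting the coordinates uniformly at random.

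Suppose that $k\to\infty$ and $|\rho|\le2\sigma k^{0.6}$. Apply Lemma \ref{lem:levels} to $\ell_{k-1}$, noting that $t\le4\sigma$. We get $\pi_\rho(j)=(1+o(1))/t$, and the ratio $R=\pi_{\rho+1}/\pi_\rho$ satisfies $R(j+1)-R(j)=(1+o(1))/(\sigma^2k)$. Thus
\begin{equation}\label{eq:F}
F_\rho(j)-F_{\rho+1}(j)=\sum_{i\le j<i'}\pi_\rho(i)\pi_\rho(i')(R(i')-R(i))=(1+o(1))\frac{w_j}{tk},
\end{equation}
as $\sum_{i\le j<i'}(i'-i)=tj(t-j)/2$. Hence $\xi_k=(1+o(1))w_{x_k}/k$.

Let $\lambda=\lambda(x)$ and $k_0=\lceil n^{\min(\lambda_0,1)/4}\rceil$. By Hoeffding's inequality, the following holds for the random order except with superpolynomially small probability: for all $k\ge k_0$, we have $|\rho_k|\le2\sigma k^{0.6}$, and the first $k$ values of $w$ sum to $\lambda k+O(k^{0.6})$. In this case, by partial summation, the scan reaches position $k\ge k_0$ with probability $(1+o(1))(k/n)^{\lambda+o(1)}$. Coordinate $i$ is placed in each position with probability $1/n$, so it is raised with probability
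$$\frac{1+o(1)}n\sum_{k=k_0}^n\frac{w_{x_i}}k\Big(\frac kn\Big)^{\lambda+o(1)}+O\Big(\frac{k_0}n\Big(\frac{k_0}n\Big)^{\lambda/2}+\frac1{n^2}\Big)=\frac{w_{x_i}}{\lambda n}+o\Big(\frac1n\Big).\qedhere$$
\end{proof}

For upper bounds we use a weighted form of Theorem \ref{thm:Bregman}, in the spirit of Soules \cite{Soules}.

\begin{lemma}\label{lem:weights}
Let $C$ be a constant. Suppose that a family of SCDs of $[t]^n$ is generated in stages. Each stage prolongs a known set of chains by one step, bijectively onto a known subset of a level. At each stage, let the available steps have weights in $[0,C/n]$, which may depend on the earlier stages and sum to at most $1$ for each chain. Define the weight of an SCD as the product of the weights of its steps. Then the total weight of the family is at most $e^{-t^n+o(t^n)}$.
\end{lemma}

\begin{proof}
The total weight of the outcomes of a stage with $k$ chains is a $k\times k$ permanent. With $m=\lfloor n/C\rfloor$, each row is a convex combination of vectors $\frac1m\one_J$ with $|J|\le m$. By multilinearity and Theorem \ref{thm:Bregman}, the permanent is at most $((m!)^{1/m}/m)^k=e^{-(1-o(1))k}$. Multiply over the stages.
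\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
By Hoeffding's inequality, all but $n^{-2}t^n$ elements $x$ satisfy $|r(x)|\le\tau^{-1}\log n$, $\lambda(x)=1+o(1)$ and $\frac1n\sum_iw_{x_i}\log w_{x_i}=\frac1t\sum_jw_j\log w_j+o(1)$. For such $x$, Lemma \ref{lem:flow} shows that $f_r(\cdot\mid x)$ has entropy
$$\log n-\frac1t\sum_jw_j\log w_j+o(1)=\log(a_tn)+1+o(1).$$
The lower bound now follows from \eqref{eq:count}.

For the upper bound, let $r_1$ be the largest rank below $1/\tau$. Call a step of an SCD \emph{central} if it lies between $L_{-r_1}$ and $L_{r_1}$ on a chain that meets both of these levels. By Lemma \ref{lem:levels}, there are $2r_1|L_{r_1}|=(\alpha+o(1))t^n$ central steps. They form paths matching $L_{-r_1}$ to $L_{r_1}$. A step of kind $j$ decreases the number of coordinates at most $j$ by one, and other steps do not change this number. So by \eqref{eq:F} with $k=n$, the number of central steps of kind $j$ is
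$$n|L_{r_1}|\big(F_{-r_1}(j)-F_{r_1}(j)\big)=(\alpha+o(1))p_j^*t^n.$$

Fix the sets of tops and bottoms of the chains, in $e^{o(t^n)}$ ways, and generate the SCD from the bottom up. At each stage we know which steps will be central. Give a central step $(x,x+e_i)$ weight $w_{x_i}/(n\max(1,\lambda(x)))$. Give any other step from $x$ weight $1/\max(d(x),(1-\frac1t)n)$, where $d(x)$ is the number of elements covering $x$. As $\lambda(x)$ and $d(x)/n$ are bounded and concentrated around $1$ and $1-\frac1t$, every SCD has weight
$$\exp\Big(-t^n\Big(\log n-\alpha\sum_jp_j^*\log w_j+(1-\alpha)\log\big(1-\tfrac1t\big)+o(1)\Big)\Big)=\big((e+o(1))a_t^\alpha b_t^{1-\alpha}n\big)^{-t^n}.$$
Lemma \ref{lem:weights} finishes the proof.
\end{proof}

\section{The hypergrid with fixed side length}\label{sec:fixed}

From now on $t$ is fixed, and implicit constants may depend on it.

\subsection{The variational problem}

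Let $\psi:[t]\to\R^{t-2}$ be a function whose coordinates are an orthonormal basis, for the uniform measure on $[t]$, of the functions orthogonal to $1$ and $j$. Put
$$\eta(x)=\frac1{\sqrt n}\sum_i\psi(x_i),\qquad v_j=\sigma(\psi(j+1)-\psi(j))\quad(j\in[t-1]).$$
A step of kind $j$ changes $\eta$ by $\tau v_j$. The coordinates of $\psi$ and the function $j$ form a basis modulo constants, so the $v_j$ are the vertices of a full-dimensional simplex $\Delta$. For $v\in\Delta$, let $p(v)$ be its vector of barycentric coordinates, and let $h(v)=H(p(v))$. Summation by parts gives $\sum_jj(t-j)v_j=\sigma\sum_j(2j-t-1)\psi(j)=0$. Hence $p(0)=p^*$, and $0$ is an interior point of $\Delta$.

Consider a random number $T\ge0$ together with a random Lipschitz curve $\omega:\R\to\R^{t-2}$ such that $\omega'\in\Delta$ almost everywhere. The pair $(T,\omega)$ is \emph{admissible} if for every $s\in\R$,
$$\PP(T>|s|)=e^{-s^2/2},\quad\text{and conditioned on $T>|s|$, the vector $\omega(s)$ is standard normal.}$$
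Note that $\E(2T)=\sqrt{2\pi}$. We define
\begin{equation}\label{eq:var}
h_t=\sup_{(T,\omega)\text{ admissible}}\ \frac1{\sqrt{2\pi}}\,\E\int_{-T}^Th(\omega'(s))\,ds,
\end{equation}
and call the expression under the supremum the \emph{value} of the pair.

Constant curves show that $H(p^*)\le h_t\le\log(t-1)$. For $t\le3$ these bounds agree, and Theorem \ref{thm:main} follows from Theorem \ref{thm:uniform}. So assume $t\ge4$. Once the asymptotic formula is proved, Theorem \ref{thm:uniform} gives $c_t<b_t$, and the next lemma gives $c_t>a_t$.

\begin{lemma}\label{lem:strict}
If $t\ge4$, then $h_t>H(p^*)$.
\end{lemma}

\begin{proof}
Define a random angle $\phi(s)$ as follows. Let $\phi(1)$ be uniform, $\phi'=\pi/2$ on $[-1,1]$, $\phi'=-\sin\phi$ on $[1,\infty)$, and $\phi(-s)=\phi(s)-\pi$ for $s\ge1$. Given $\phi$, let $T$ have hazard rate $s$ for $s\le1$, and $s+\cos\phi(s)$ for $s>1$. For $s\geq1$ we have $\PP(T>s\mid\phi)=e^{-s^2/2}\,\partial\phi(s)/\partial\phi(1)$. It follows that for every $s$, $\PP(T>|s|)=e^{-s^2/2}$ and $\phi(s)$ is uniform given $T>|s|$. Moreover, $\E[\cos\phi(T)-\cos\phi(-T)]=\int_1^\infty e^{-s^2/2}ds>0$.

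Let $(R,\phi_0)$ be the polar coordinates of an independent standard normal vector in the plane. Put $X(s)=R\cos\phi(s)$ if $R\le1$, and $X(s)=R\cos\phi_0$ otherwise. Then $X$ is $2$-Lipschitz, $X(s)$ is standard normal given $T>|s|$, and $\E[X(T)-X(-T)]>0$. As $p^*$ is not uniform, $\nabla h(0)\ne0$. Let the component of $\omega$ in this direction be $\eps X+\sqrt{1-\eps^2}Z$, where $Z$ and the other components are independent standard normal variables, constant in $s$. For small $\eps$, this pair is admissible and has value $H(p^*)+c\eps+O(\eps^2)$ with $c>0$.
\end{proof}

Let $n_j(x)$ be the number of coordinates of $x$ equal to $j$, and call $(n_j(x))_{j\in[t]}$ the \emph{type} of $x$. Within a level, the type is determined by $\eta(x)$. Suppose that $\tau r$ is bounded. In any bounded region, the values of $\eta$ on $L_r$ form a translate of the lattice with basis $\tau(v_j-v_1)$, $2\le j\le t-1$. Let $\kappa$ be its covolume and $\varphi$ the standard normal density on $\R^{t-2}$. By the local limit theorem for the multinomial distribution, uniformly over these values $y$,
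\begin{equation}\label{eq:llt}
|\{x\in L_r:\eta(x)=y\}|=(1+o(1))\kappa\varphi(y)|L_r|,\qquad |L_r|=(1+o(1))e^{-(\tau r)^2/2}W.
\end{equation}
All these elements have $n_j(x)=(1+o(1))n/t$ for every $j$.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
$\log N(t,n)\le t^n(\log(n/t)-1+h_t+o(1))$.
\end{lemma}

\begin{proof}
Let $m=\lceil n^{1/4}\rceil$, and cut the chains of an SCD into \emph{segments} at the ranks in $r_0+m\mathbb Z$. There are $O(W+t^n/m)$ segments. The \emph{profile} of the SCD records, for each element of $L_{r_0}$, the length of its chain and the number of steps of each kind in each segment of that chain. There are $e^{o(t^n)}$ profiles. If a segment has $l$ steps whose kinds have frequency vector $p$, assign it the number $lH(p)$. Let $\mathcal E$ be the sum of these numbers, which depends only on the profile.

Fix a profile, and generate the SCD outwards from $L_{r_0}$. Consider a step of kind $j$ out of an element $x$, in a segment with frequency vector $p$. Give it weight $p_j/\max_in_i(x)$. Lemma \ref{lem:weights} applies with $C=t$. Since $\max_in_i(x)=(1+o(1))n/t$ for all but $o(t^n)$ elements, each SCD with this profile has weight $e^{-\mathcal E-o(t^n)}(t/n)^{t^n}$. Hence
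$$\log N(t,n)\le t^n(\log(n/t)-1+o(1))+\max\mathcal E.$$

Take an SCD maximizing $\mathcal E$, and choose one of its chains $(x^r)$ uniformly at random. Let $T_n$ be $\tau$ times its top rank. Set $\omega_n(\tau r)=\eta(x^r)$ at the ends of the segments, and let $\omega_n$ be linear in between and constant outside $[-T_n,T_n]$. Then $\omega_n'\in\Delta$, and $I(T,\omega)=\int_{-T}^Th(\omega')$ satisfies
$$\E I(T_n,\omega_n)=\tau\mathcal E/W=(\sqrt{2\pi}+o(1))\mathcal E/t^n.$$
The chain meets $L_r$ with probability $|L_r|/W$. Given this, $x^r$ is uniform in $L_r$, and $\omega_n(\tau r)=\eta(x^r)+O(\tau m)$. By \eqref{eq:llt} and the Arzel\`a--Ascoli theorem, the pairs $(T_n,\omega_n)$ are tight for locally uniform convergence, and every subsequential limit $(T,\omega)$ in distribution is admissible.

By concavity of $h$, $I$ is the infimum, over the dyadic partitions of $[-T,T]$, of the continuous functionals obtained by replacing $\omega'$ with its mean on each part. So $I$ is upper semicontinuous. Also $0\le I\le2T\log t$, and the $T_n$ are uniformly integrable because $\E T_n\to\E T$. Therefore $\limsup\mathcal E/t^n\le h_t$.
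\end{proof}

\subsection{Rounding a fractional partition}

In Lemma \ref{lem:extend}, all chains stop at the same rate. To let the length of a chain depend on its course, we split the hypergrid into finitely many random classes and decompose each class separately.

Let $G_r$ be the cover graph between $L_r$ and $L_{r+1}$. If $|r|\le\tau^{-1}\log n$, then every vertex of $G_r$ has at least $n/3$ coordinates below $t$ and at least $n/3$ coordinates above $1$. So the degrees of $G_r$ lie in $[n/3,n]$, and $\lambda(x)=\Omega(1)$. Lemma \ref{lem:flow} then gives
\begin{equation}\label{eq:f}
f_r(y\mid x)=\Theta(1/n)\quad\text{for every edge $xy$ of }G_r.
\end{equation}
For a real function $\phi$ on the vertices of $G_r$, let $V(\phi)=\sum_{xy\in E(G_r)}|\phi(x)-\phi(y)|$. The next lemma uses the martingale method of Lu and Yau \cite{LY}.

\begin{lemma}\label{lem:poincare}
Let $|r|\le\tau^{-1}\log n$, and let $\bar\phi$ be the mean of $\phi$ on $L_r$. Then $\sum_{v\in L_r\cup L_{r+1}}|\phi(v)-\bar\phi|=O(nV(\phi))$.
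\end{lemma}

\begin{proof}
Reveal the coordinates of a uniform $x\in L_r$ one by one. Fix $x_1,\dots,x_{k-1}$, and let $A_j$ be the set of completions with $x_k=j$. Let $\phi_j$ be the mean of $\phi$ on $A_j$, and $\phi_*$ its mean on $\bigcup_jA_j$. The sequence $|A_j|$ is unimodal, say with mode $j_0$, so
$$\sum_j|A_j||\phi_j-\phi_*|\le2\sum_j|A_j||\phi_j-\phi_{j_0}|\le2t\sum_j\min(|A_j|,|A_{j+1}|)|\phi_j-\phi_{j+1}|.$$
By the normalized matching property of $[t]^{n-k}$, uniform elements of $A_j$ and $A_{j+1}$ can be chosen jointly as a pair $x$, $x+e_k-e_l$ with $l>k$. Each such pair has probability at most $1/|A_j|$. Summing over $k$ and the prefixes, we get
$$\sum_{x\in L_r}|\phi(x)-\bar\phi|\le2t\sum_{x}\sum_{k<l}|\phi(x)-\phi(x+e_k-e_l)|\le2tnV(\phi).$$
For the last inequality, we pass through $x+e_k$, which uses each edge at most $n$ times. The sum over $L_{r+1}$ is bounded by averaging over the neighbours of each vertex.
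\end{proof}

Fix constants $S$ and $K$. Let $r_1$ be the largest rank below $S/\tau$, and let $\mathcal B=\bigcup_{|r|\le r_1}L_r$. A \emph{fractional partition} of $\mathcal B$ consists, for $k=0,\dots,K$, of numbers $M_{k,r}$ and probability distributions $\nu_{k,r}$ on $L_r$ ($|r|\le r_1$), and of couplings $g_{k,r}$ of $\nu_{k,r}$ and $\nu_{k,r+1}$ ($-r_1\le r<r_1$), such that
\begin{itemize}
\item[(a)] $\sum_kM_{k,r}\nu_{k,r}(x)=1$ for every $x\in L_r$;
\item[(b)] $M_{k,r}=M_{k,-r}=\Theta(W)$ is non-increasing in $|r|$, and $M_{0,r}/|L_r|$ does not depend on $r$;
\item[(c)] $g_{k,r}=\Theta(1/(nW))$ on every edge of $G_r$.
\end{itemize}

\begin{lemma}\label{lem:round}
Suppose that $\mathcal B$ has a fractional partition, with implicit constants independent of $n$. Let $\Sigma=\sum_{k,r}M_{k,r}\ent(g_{k,r})$. Then $\mathcal B$ has at least $\exp(\Sigma-|\mathcal B|-o(t^n))$ SCDs.
\end{lemma}

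\begin{proof}
Give each $x\in L_r\subset\mathcal B$ colour $k$ with probability $\pi_k(x)=M_{k,r}\nu_{k,r}(x)=\Theta(1)$, independently. For given $k$ and $r$, let $Q$ be the set of elements of colour $k$, and write $g=g_{k,r}$. Put
$$I(v)=\frac{\one_{v\in Q}}{\pi_k(v)},\qquad\tilde g(xy)=g(xy)I(x)I(y),\qquad D(v)=\pm WI(v)\sum_{u\sim v}g(uv)(1-I(u)).$$
Here $\sim$ is adjacency in $G_r$, and the sign is $+$ on $L_r$ and $-$ on $L_{r+1}$. Let $P$ be the transition matrix of the simple random walk on $G_r$, and regard $D$ as a row vector. By reversibility, the column sums of each power of $P$ are at most $3$. Also, the entries of $P^{16}$ are $O(n^{-8})$. Indeed, a walk between two given vertices changes each coordinate on which they agree either never or at least twice, so there are $O(n^8)$ such walks of length $16$.

Let $v_0,\dots,v_j$ be a walk in $G_r$ with $1\le j\le3$. Choose distinct coordinates $i,i'$ not changed by the walk, with $(v_0)_i<t$ and $(v_0)_{i'}>1$. Write $v^*=v+e_i-e_{i'}$, and let $\hat v$ be the common neighbour of $v$ and $v^*$ in $G_r$. We call $v_0,\hat v_0,v_0^*,\dots,v_j^*,\hat v_j,v_j$ a \emph{detour} of the walk. Each walk has $\Theta(n^2)$ detours.

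\medskip\noindent\emph{Good colourings.} Let $c>0$ be a small constant. A colouring is \emph{good} if for all $k$, $r$ and all vertices $v$ of $G_r$:
\begin{itemize}
\item[(i)] $|W\sum_{u\sim v}g(uv)(1-I(u))|\le n^{-1/4}$;
\item[(ii)] $|(DP^{16})(v)|\le n^{-3}$;
\item[(iii)] each walk from $v$ of length $1$, $2$ or $3$ has at least $cn^2$ detours with all inner vertices in $Q$;
\item[(iv)] $\big||Q\cap L_{r'}|-M_{k,r'}\big|\le W/n^{100}$ for $r'\in\{r,r+1\}$;
\item[(v)] $\sum_{xy}\tilde g(xy)\log\frac1{ng(y\mid x)}$ is within $1/n$ of its expectation $\ent(g)-\log n$.
\end{itemize}
By the bounded differences inequality, each instance of (i)--(iii) fails with probability $e^{-\Omega(\sqrt n)}$. In (i), the mean is $0$, and at most $n$ colours have influence $O(1/n)$ each. In (ii), $\E D=0$, and the influences are $O(n^{-8})$ with sum $O(1)$. In (iii), the mean is $\Omega(n^2)$, while $O(n)$ colours have influence $O(n)$ and $O(n^2)$ colours have influence $O(1)$.

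Each instance depends only on the colours within distance $17$ of $v$, so it is independent of all but $n^{O(1)}$ others. Apply the local lemma with all parameters equal to $e^{-n^{1/3}}$. It shows that (i)--(iii) hold everywhere with probability at least $\exp(-t^ne^{-n^{1/4}})$. Conditions (iv) and (v) fail only with probability $\exp(-t^n/n^{O(1)})$, which is much smaller. Hence the colouring is good with probability $e^{-o(t^n)}$.

Let $q_{k,r}=\lfloor M_{k,r}\rfloor$ for $k\ge1$, and $q_{0,r}=|L_r|-\sum_{k\ge1}q_{k,r}$. These numbers are symmetric in $r$ and non-increasing in $|r|$. For $k=0$, this holds because $M_{0,r}-M_{0,r+1}=\Omega(W/n)$ for $r\ge0$, by Lemma \ref{lem:levels}. Given a good colouring, recolour $O(W/n^{100})$ elements in each level so that colour $k$ appears exactly $q_{k,r}$ times in $L_r$. As a ball of radius $34$ in the cover graph has $O(n^{34})$ elements, we can greedily choose the recoloured elements at pairwise distance more than $34$. Then (i)--(iii) and (v) remain true up to a factor of $2$. From now on, the notation refers to the modified colouring.

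\medskip\noindent\emph{Exact couplings.} We claim that the uniform distributions on $Q\cap L_r$ and $Q\cap L_{r+1}$ have a coupling $g'=(1+O(n^{-1/4}))\tilde g$. The defect
$$D'(v)=\pm W\Big(\frac{\one_{v\in Q}}{q_{k,r(v)}}-\sum_{u\sim v}\tilde g(uv)\Big)=D(v)+O(1/W)$$
is supported on $Q$ and has sum $0$. Let $V_Q(\phi)$ be the part of $V(\phi)$ coming from edges inside $Q$. It suffices to show that for every function $\phi$ on the vertices of $G_r[Q]$,
\begin{equation}\label{eq:dual}
|\langle D',\phi\rangle|=O(n^{-5/4}V_Q(\phi)).
\end{equation}
Indeed, linear programming duality then gives numbers $z(uv)=O(n^{-5/4})$ on the edges inside $Q$ with $D'(v)=\pm\sum_uz(uv)$, and we can take $g'=\tilde g+z/W$.

By (i), every vertex has $\Omega(n)$ neighbours in $Q$. Extend $\phi$ to each vertex outside $Q$ by its mean over these neighbours. Then
$$V(\phi)=O\Big(\sum_{j=1}^3n^{1-j}\sum|\phi(v_0)-\phi(v_j)|\Big),$$
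where the inner sum is over the walks of length $j$ with both ends in $Q$. Bound each difference by averaging over the detours given by (iii). A walk together with a detour is specified by a starting point and $j+2$ coordinates, so each edge lies on the detour of $O(n^{j+1})$ such pairs. This gives $V(\phi)=O(V_Q(\phi))$. Now write
$$\langle D',\phi\rangle=\sum_{j=0}^{15}\langle D'P^j,\phi-P\phi\rangle+\langle D'P^{16},\phi-\bar\phi\rangle.$$
We have $\|D'P^j\|_\infty=O(n^{-1/4})$ by (i), and $\|\phi-P\phi\|_1=O(V(\phi)/n)$. The last term is $O(n^{-2}V(\phi))$ by (ii) and Lemma \ref{lem:poincare}. This proves \eqref{eq:dual}.

\medskip\noindent\emph{Counting.} On the edges inside $Q$, we have $g'(y\mid x)=(1+o(1))g(y\mid x)/\pi_k(y)$, and $ng(y\mid x)=\Theta(1)$. So by (v),
$$\ent(g')=\ent(g)+\frac1{q_{k,r+1}}\sum_{y\in Q\cap L_{r+1}}\log\pi_k(y)+o(1).$$
Apply \eqref{eq:count} to every colour class. The number of SCDs of $\mathcal B$ with monochromatic chains is at least
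$$\exp(\Sigma-|\mathcal B|-o(t^n))\prod_{x\in\mathcal B}\pi_{\mathrm{colour}(x)}(x).$$
Up to a factor $e^{o(t^n)}$, this product is the probability of the original good colouring. An SCD is counted by at most $(K+1)^W=e^{o(t^n)}$ modified colourings, and each of these comes from $e^{o(t^n)}$ good colourings. Summing over the good colourings finishes the proof.
\end{proof}

\subsection{The lower bound}

It remains to turn an admissible pair into a fractional partition. First we make the pair bounded, while leaving room for smoothing.

\begin{lemma}\label{lem:smooth}
For every $\delta>0$, there are a smooth compactly supported probability density $\beta$, a number $\rho'<1$, and a pair $(T,\omega)$ of value at least $h_t-\delta$ with the following properties. We have $\PP(T>|s|)=e^{-s^2/2}$, the curves $\omega$ are uniformly bounded, and $\omega'\in\rho'\Delta$. The law $\mu$ of $\omega(s)$ given $T>|s|$ does not depend on $s$, and $\mu*\beta\le(1+\delta)\varphi$.
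\end{lemma}

\begin{proof}
Take an admissible pair $(T,\omega_0)$ of value more than $h_t-\delta/2$. We choose $\rho<1$ close to $1$, then $b>0$ small, then $\beta$ supported in the ball of radius $b$, and finally $R$ large. Let $\Psi(y)=\chi(\log|y|)y$, where $\chi$ is smooth and non-increasing, equals $1$ up to $\log R$, and is eventually $0$. Put $\omega=\rho\Psi(\omega_0)$. Then $\omega'=\rho\chi\omega_0'+O(\|\chi'\|_\infty)$, which lies in $\frac{1+\rho}2\Delta$ if $\chi$ decreases slowly enough. Where $|\omega_0|\le R$, we have $h(\omega')=h(\rho\omega_0')\ge\rho h(\omega_0')$, so the value is at least $h_t-\delta$.

The measure $\mu$ is the law of $\rho\Psi(Z)$, with $Z$ standard normal. As $|\Psi(Z)|\le|Z|$,
\begin{align*}
\frac{\mu*\beta(y)}{\varphi(y)}&\le\frac{\E\beta(y-\rho Z)}{\varphi(y)}+\frac{\E[\one_{|Z|>R}\,\beta(y-\rho\Psi(Z))]}{\varphi(y)}\\
&\le\rho^{2-t}e^{b^2/(2-2\rho^2)}+(2\pi)^{t/2}\|\beta\|_\infty\E\big[\one_{|Z|>R}\,e^{(\rho|Z|+b)^2/2}\big].
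\end{align*}
The last expectation tends to $0$ as $R\to\infty$, since $\rho<1$. So the right-hand side is at most $1+\delta$ for a suitable choice of the parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:strict} and \ref{lem:upper}, only the lower bound on $N(t,n)$ remains. Fix a small $\delta>0$, and take $\beta$, $(T,\omega)$ and $\mu$ from Lemma \ref{lem:smooth}. Choose $S$ so large that $|\mathcal B|\ge(1-\delta)t^n$ and $\int_{|s|>S}e^{-s^2/2}ds\le\delta$. Finally, let $\eps>0$ be sufficiently small. The constants in $O(\cdot)$ may depend on the earlier choices but not on $\eps$, and those in $O_t(\cdot)$ depend only on $t$.

\medskip\noindent\emph{Moving bumps.} Let $u_r$ be the uniform distribution on $L_r$. For bounded $z\in\R^{t-2}$, let $\beta_r^z$ be the invariant distribution on $L_r$ under which $\eta=y$ has probability proportional to $\beta(y-z)$. By Poisson summation, the factor of proportionality is $(1+O(\tau^2))\kappa$. By \eqref{eq:llt},
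\begin{equation}\label{eq:bump}
\beta_r^z(x)=\Big(\frac{\beta(\eta(x)-z)}{\varphi(\eta(x))}+o(1)\Big)u_r(x),
\end{equation}
and $z\mapsto W\beta_r^z(x)$ is $O(1)$ together with its first two derivatives.

For $v\in\Delta$, define a distribution $\Gamma_r^{z,v}$ on steps as follows. Pick $x$ from $\beta_r^z$, pick $j$ from $p(v)$, and raise a uniformly random coordinate equal to $j$. Then $\ent(\Gamma_r^{z,v})=\log(n/t)+h(v)+o(1)$. By Taylor's theorem, $\sum_jp_j(v)\beta(y-z-\tau v_j)=\beta(y-z-\tau v)+O(\tau^2)$. Hence, pointwise,
\begin{equation}\label{eq:push}
\text{the upper marginal of $\Gamma_r^{z,v}$ is }\ \beta_{r+1}^{z+\tau v}+O(\tau^2/W).
\end{equation}

We correct such errors using the following observation.
\begin{itemize}
\item[$(*)$] Let $F$ be an invariant function on $L_{r+1}$ with sum $0$, supported where $\eta=O(1)$, and with $|F|\le\zeta\tau/W$. Then $F$ is the upper marginal of a signed function on the edges of $G_r$, with lower marginal $0$ and values $O(\zeta/(nW))$.
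\end{itemize}
To see this, note that each type carries mass $O(\zeta\tau\kappa)$. These types lie in a box of side $O(\sqrt n)$ with respect to the basis $\tau(v_j-v_1)$. Averaging the mass along one basis direction after another makes it vanish, and sends $O(\zeta\kappa)$ across each lattice edge. The two ends of a lattice edge are reached from a single type in $L_r$, by steps of kinds $1$ and $j$. There are $\Theta(n\kappa W)$ steps of each of these kinds from that type. Spreading the mass evenly over them, with opposite signs, proves $(*)$.

\medskip\noindent\emph{Classes of curves.} By the Arzel\`a--Ascoli theorem, we can partition the probability space, up to a null set, into events $E_1,\dots,E_K$ of positive probability with the following property. On each of them, $\min(T,S+1)$ varies by at most $\eps$, and so does the restriction of $\omega$ to $[-S-1,S+1]$ in the supremum norm. For $|s|\le S+\frac12$, the events on which $\one_{T>|s|}$ is not constant have total probability $O(\eps)$. Put
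$$\omega_k=\E[\omega\mid E_k],\qquad m_k(s)=\PP(E_k,\ T>|s|),\qquad\theta_k(s)=(1-\eps)e^{s^2/2}m_k(s)+\eps/K.$$
Then $\sum_k\theta_k(s)=1$. Let $\Theta_r(s)=\sum_k\theta_k(s)\beta_r^{\omega_k(s)}$. We claim that pointwise, for $|s|,|s'|\le S+\frac12$,
\begin{equation}\label{eq:Theta}
\Theta_r(s)\le(1+2\delta)u_r,\qquad\Theta_r(s')-\Theta_r(s)=O(\eps|s'-s|/W).
\end{equation}

The distribution $\int\beta_r^z\,d\mu(z)=e^{s^2/2}\E[\one_{T>|s|}\beta_r^{\omega(s)}]$ does not depend on $s$, and it is at most $(1+\delta+o(1))u_r$ by \eqref{eq:bump}. So it is enough to show that its difference from $\Theta_r(s)$ has both size and Lipschitz constant $O(\eps/W)$. This is clear for the terms of $\theta_k$ carrying a factor $\eps$, as $\sum_k|m_k'|\le1$. Fix $x$, write $J(z)=W\beta_r^z(x)$, and let $\bar\omega=\omega_k$ on $E_k$. We are left with
$$\E\big[\one_{T>|s|}\big(J(\bar\omega(s))-J(\omega(s))\big)\big].$$
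The inner difference is $O(\eps)$, and $T$ has bounded density. So this expression is $O(\eps)$, and its derivative is almost everywhere
$$\E\big[\one_{T>|s|}\nabla J(\bar\omega(s))\cdot(\bar\omega'(s)-\omega'(s))\big]+O(\eps).$$
Each event $E_k$ on which the indicator is constant contributes $0$, and the others contribute $O(\eps)$ in total. This proves \eqref{eq:Theta}.

\medskip\noindent\emph{The fractional partition.} Let $W'=We^{(\tau r_0)^2/2}$, and define $s_r$, with the same sign as $r$, by $|L_r|=W'e^{-s_r^2/2}$. By Lemma \ref{lem:levels}, $s_{r+1}-s_r=(1+o(1))\tau$ throughout $\mathcal B$. Let $M_{0,r}=3\delta|L_r|$, and for $k\ge1$ let
$$M_{k,r}=(1-3\delta)|L_r|\theta_k(s_r),\qquad\nu_{k,r}=(1-\delta)\beta_r^{\omega_k(s_r)}+\delta u_r.$$
As $|L_r|\theta_k(s_r)=(1-\eps)W'm_k(s_r)+\eps|L_r|/K$, condition (b) holds. Condition (a) holds if we define $\nu_{0,r}$ by
$$3\delta\nu_{0,r}=Au_r-A'\Theta_r(s_r),\qquad A=1-\delta(1-3\delta),\quad A'=(1-\delta)(1-3\delta).$$
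By \eqref{eq:Theta}, we have $A'\Theta_r(s_r)\le(1-\delta)Au_r$, so $\nu_{0,r}\ge u_r/6$.

For $k\ge1$, let $v_{k,r}=(\omega_k(s_{r+1})-\omega_k(s_r))/\tau$. This vector lies in $\Delta$, because $\omega_k'\in\rho'\Delta$. Consider
$$(1-\delta)\Gamma_r^{\omega_k(s_r),v_{k,r}}+\delta f_r.$$
Its lower marginal is $\nu_{k,r}$, and by \eqref{eq:push} its upper marginal is $\nu_{k,r+1}+O(\tau^2/W)$. Correcting it by $(*)$ gives a coupling $g_{k,r}$. By \eqref{eq:f}, this changes each value by a factor $1+O(\tau)$, and (c) holds. By concavity of $\ent$,
$$\ent(g_{k,r})\ge\log(n/t)+(1-\delta)h(v_{k,r})-O_t(\delta).$$

For $k=0$, consider
$$Af_r-A'\sum_{k\ge1}\theta_k(s_r)\Gamma_r^{\omega_k(s_r),0}.$$
The sum is supported where $\eta=O(1)$. There, on a step of kind $j$ from $x$, it equals $\Theta_r(s_r)(x)p_j^*/n_j(x)$. On the same step, $f_r=(1+o(1))u_r(x)p_j^*/n_j(x)$ by Lemma \ref{lem:flow}. So the displayed function lies between $\delta f_r/2$ and $f_r$. Its lower marginal is $3\delta\nu_{0,r}$. By \eqref{eq:push} and \eqref{eq:Theta}, its upper marginal is $3\delta\nu_{0,r+1}+O(\eps\tau/W)$, with the error supported where $\eta=O(1)$. The correction given by $(*)$ is $O(\eps/(nW))$, which is at most $\delta f_r/4$ if $\eps$ is small. After dividing by $3\delta$, we obtain a coupling $g_{0,r}$ satisfying (c). It has $g_{0,r}(y\mid x)=O_t(1/(\delta n))$, so $\ent(g_{0,r})\ge\log n-O_t(\log(1/\delta))$.

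\medskip\noindent\emph{Conclusion.} Recall that $W'=(1+o(1))\tau t^n/\sqrt{2\pi}$. Apply Jensen's inequality first on each interval $[s_r,s_{r+1}]$, and then on each event $E_k$ contained in $\{T>|s|\}$. This gives
$$\tau\sum_{r}\sum_{k\geq1}m_k(s_r)h(v_{k,r})\ge\sum_{k\geq1}\int_{-S}^Sm_k(s)h(\omega_k'(s))\,ds-o(1)\ge\E\int_{-S}^S\one_{T>|s|}h(\omega'(s))\,ds-O(\eps),$$
and the right-hand side is at least $\sqrt{2\pi}h_t-O_t(\delta)$. Therefore
$$\Sigma\ge|\mathcal B|\log(n/t)+t^n\big(h_t-O_t(\delta\log(1/\delta))\big).$$
By Lemma \ref{lem:round}, $\mathcal B$ has at least $\exp(\Sigma-|\mathcal B|-o(t^n))$ SCDs. We extend them to $[t]^n$ using the couplings $f_r$. By \eqref{eq:count} and \eqref{eq:f}, each of them has at least $\exp((t^n-|\mathcal B|)(\log n-O_t(1))-o(t^n))$ extensions, since the levels with $|r|>\tau^{-1}\log n$ contain fewer than $n^{-2}t^n$ elements. As $t^n-|\mathcal B|\le\delta t^n$, we conclude that for large $n$,
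$$\log N(t,n)\ge t^n\big(\log(n/t)-1+h_t-O_t(\delta\log(1/\delta))\big).$$
Letting $\delta\to0$ finishes the proof.
\end{proof}

\end{document}
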